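\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\theoremstyle{numfirst}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{subsection}

\begin{document}

\title[Representability of Witt spaces and jet spaces]
{A short proof of the representability of\\ Witt spaces and arithmetic jet spaces}
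\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger proved that the Witt functors and the arithmetic jet functors of finite length
preserve algebraic spaces and preserve schemes. We give a short proof, with no separation
or finiteness hypotheses on the spaces and for any set of primes. It rests on a formula for
the geometric points of a Witt space. We do not assume van der Kallen's theorem that Witt
vectors preserve \'etale maps. We prove it as well, by writing down an equation for the
Witt vectors of a standard \'etale algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, and write $W_n(A)$ for the ring of $p$-typical Witt vectors
$(a_0,\dots,a_n)$ over a ring $A$. The rule $\Spec A\mapsto\Spec W_n(A)$ gives rise to two
operations on \'etale sheaves $X$. One is the arithmetic jet space $W_{n*}(X)=X\circ W_n$.
The other, its left adjoint, is the Witt space
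\[
W_n^*(X)=\colim_{\Spec A\to X}\Spec W_n(A).
\]
Borger~\cite{B1}\cite{B2} defines both more generally, for a separated base scheme $S$, a
family $E$ of primes of $S$, and a length $n\in\bigoplus_E\bN$ (see~\ref{ss:general}). The
big and the ramified Witt vectors are special cases. Our aim is a simpler proof of the main
theorem of~\cite{B2}, in this generality.

\begin{thmA}[Borger]
Each of the functors $W_n^*$ and $W_{n*}$ takes algebraic spaces over $S$ to algebraic
spaces, and schemes over $S$ to schemes.
\end{thmA}

Special cases of these constructions go back to Greenberg~\cite{Gr} and Buium~\cite{Bu} for
jet spaces, and the $p$-typical Witt space of a $\bZ_p$-scheme is in the appendix of
Langer--Zink~\cite{LZ}. Since~\cite{B2}, Bertapelle, Previato and Saha~\cite{BPS} have
adapted Borger's argument to relative jet schemes, and Surendran~\cite{Su} has treated jets
of stacks, using theorem A as an input. The only earlier proof of the whole theorem that I
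know is the original one. It starts from the following affine result.

\begin{thmB}[van der Kallen, Borger]
On affine schemes, $W_n$ preserves \'etale maps and \'etale covering families. If $V\to U$
is \'etale and $U'\to U$ is arbitrary, then
$W_n(U'\times_U V)=W_n(U')\times_{W_n(U)}W_n(V)$.
\end{thmB}

For the big Witt vectors, see van der Kallen~\cite{vdK}, (2.4). In general it is obtained
in~\cite{B1}, sections 7--9, from an effective descent theorem for \'etale algebras. Since
much of the difficulty of theorem A lies here, we prove theorem B too.

\bigskip

Here is the plan. Section~\ref{s:found} reduces everything to one principal prime and shows
that, for $U$ affine and $k$ an algebraically closed field,
\[
W_n(U)(k)=N_k\times U(k),
\]
where $N_k$ is a finite set independent of $U$. This formula will settle each question about
injectivity, surjectivity, or fiber products that arises for Witt spaces.

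Section~\ref{s:etale} proves theorem B. Given a monic polynomial $f$ over $A$, there is a
monic polynomial $F$ over $W_n(A)$ whose roots are the Teichm\"uller lifts of the roots of
$f$. We show that
\[
W_n\bigl(A[x]/(f)\bigr)\bigl[1/F'([x])\bigr]\cong\bigl(W_n(A)[t]/(F)\bigr)[1/F'].
\]
The right side is visibly \'etale over $W_n(A)$. No descent theory or noetherian
approximation is involved.

Sections~\ref{s:jet} and~\ref{s:witt} prove the two halves of theorem A. In~\cite{B2}, each
half is an induction on the geometricity of the space. For $W_n^*$ the induction carries four
statements at once (14.1 there), and for $W_{n*}$ it needs a study of infinite disjoint
unions (12.2--12.4). Neither induction appears here. For $W_{n*}$, we treat schemes first,
after which the jet space of an atlas is seen directly to be an atlas. For $W_n^*$, a single
computation of the overlap of two charts deals with schemes and algebraic spaces together.

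Several ingredients are borrowed. The filtration in~\ref{ss:filt} and the localization
formula~(\ref{eq:loc}) are classical. When $A=\bF_p$, the polynomial $F$ is the familiar
Teichm\"uller modulus used to present unramified extensions of $\bZ/p^{n+1}\bZ$; I have not
seen it used to prove theorem B. Testing \'etale maps on geometric points is a variant of
Borger's method of testing them on the reduced special fiber and its complement
(\cite{B2}, 14.2--14.3). Section~\ref{s:jet} rearranges and shortens arguments
from~\cite{B2}: the open cover is that of 12.5, the proof of \'etaleness is that of 11.1, and
the use of the adjunction unit comes from 11.4. It also follows the usual treatment of Weil
restriction (\cite{BLR}, 7.6).

\section*{Conventions}

Rings are commutative, and sheaves are for the \'etale topology, with values in a
sufficiently large universe. A geometric point is a point with values in an algebraically
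closed field over the base.

An \emph{algebraic space} is the quotient sheaf of a scheme by an \'etale equivalence
relation in schemes. No separation condition is imposed, and this is the notion
of~\cite{B2}, 10.9. Equivalently, it is a sheaf $X$ with an \emph{atlas}: a map $U\to X$ from
a scheme, whose base change to every affine scheme over $X$ is an \'etale surjection of
schemes. A fiber product of schemes over an algebraic space is a scheme. See~\cite{CLO}, A.1,
or~\cite{St}, Tag 02WW.

Apart from the Zariski gluing of schemes, we use three general facts.
\begin{itemize}
\item[(E1)] An \'etale map of schemes which is injective on geometric points is an open
immersion. If it is bijective on them, it is an isomorphism (\cite{EGA}, 17.9.1).
\item[(E2)] If $B$ is an \'etale $A$-algebra, then $\Spec B$ is covered by principal open
sets $\Spec B[1/g]$ with $B[1/g]\cong (A[x]/(f))[1/h]$ as $A$-algebras, where $f$ is monic
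and $f'$ is invertible in this ring. Every algebra of this form is \'etale
(\cite{St}, Tags 00UC and 00UE).
\item[(E3)] A map of schemes $V\to U$ is \'etale if and only if the functor
$A\mapsto\mathrm{Hom}_U(\Spec A,V)$, on rings $A$ with a map $\Spec A\to U$, commutes with
filtered colimits and takes surjections with nilpotent kernel to bijections
(\cite{EGA}, 8.14.2 and 17.3.1).
\end{itemize}

\section{Foundations}\label{s:found}

In this section we recall the definitions and compute geometric points.

\subsection{}\label{ss:general} \emph{The functors.}
Let $S$ be a separated scheme. Let $E$ be a family of pairwise coprime, finitely presented
ideal sheaves on $S$, each of which either is the unit ideal or defines a closed point whose
local ring is a discrete valuation ring with finite residue field. Such ideals are locally
principal. Let $n\in\bigoplus_E\bN$. For each affine open $\Spec R\subseteq S$, there is an
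endofunctor $W_{R,E,n}$ of the category of $R$-algebras. All we take from~\cite{B1} is the
following description of it (see 2.6 and 6.1, 5.4, and section 3 there).
\begin{enumerate}
\item If $\Spec R'\subseteq\Spec R$ is open, then $W_{R',E,n}$ and $W_{R,E,n}$ agree on
$R'$-algebras, and $R'\otimes_R W_{R,E,n}(A)=W_{R',E,n}(R'\otimes_R A)$.
\item $W_{R,E,n}$ is the composite of the functors $W_{R,\m,n_\m}$, for the finitely many
$\m\in E$ with $n_\m\neq0$.
\item Let $E=\{\pi R\}$. If $\pi$ is a unit, then $W_{R,E,n}(A)$ is the product ring
$A^{n+1}$. Otherwise, let $q$ be the order of the field $R/\pi R$. Then $W_{R,E,n}(A)$ is the
set $A^{n+1}$, with $R$-algebra operations given by universal polynomials over $R$, such that
the ghost components
\[
w_i(a_0,\dots,a_n)=a_0^{q^i}+\pi a_1^{q^{i-1}}+\dots+\pi^i a_i\qquad(0\leq i\leq n)
\]
are $R$-algebra maps to $A$.
\end{enumerate}

Let $\Sp_S$ be the category of sheaves on the site of affine $S$-schemes that map into some
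affine open $\Spec R\subseteq S$. By (a), the rule $W_n(\Spec A)=\Spec W_{R,E,n}(A)$ defines
an endofunctor of this site. Theorem B refers to this functor. Once theorem B is proved, it
is immediate that $W_{n*}(X)=X\circ W_n$ is a sheaf for each $X\in\Sp_S$. The left adjoint
$W_n^*$ of $W_{n*}$ is then the colimit-preserving extension of $W_n$ to $\Sp_S$
(\cite{SGA}, III.1). These two functors are first used in section~\ref{s:jet}.

\subsection{}\label{ss:red} \emph{Reduction to one principal ideal.}
By (a), the functors $W_n$ and $W_{n*}$ commute with restriction to affine open subschemes of
$S$. So does $W_n^*$, because restriction preserves colimits. Theorems A and B are therefore
local on $S$, and we may suppose that $S=\Spec R$ and that each $\m$ with $n_\m\neq 0$ is
principal. Both theorems pass to composites of functors, so by (b) we may suppose
$E=\{\pi R\}$. If $\pi$ is a unit, then $W_n^*(X)$ and $W_{n*}(X)$ are the disjoint union and
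the product of $n+1$ copies of $X$, and both theorems are clear.

From now on, then, $R/\pi R$ is a field with $q$ elements. All rings, schemes and maps are
over $R$, and we abbreviate $W_n,W_n^*,W_{n*}$ to $W,W^*,W_*$.

\subsection{}\label{ss:filt} \emph{The standard filtration.}
For $a\in A$, put $[a]=(a,0,\dots,0)$, so that $w_i([a])=a^{q^i}$. For $0\leq i\leq n+1$, let
$I_i(A)\subseteq W(A)$ consist of the vectors with $a_0=\dots=a_{i-1}=0$. Then $[\,\cdot\,]$
is multiplicative, the $I_i(A)$ are ideals, and for $i\leq n$ the component $a_i$ gives an
isomorphism of $W(A)$-modules
\begin{equation}\label{eq:gr}
I_i(A)/I_{i+1}(A)\cong A,\qquad\text{with $W(A)$ acting on $A$ through $w_i$.}
\end{equation}
To check this, we may replace $A$ by a polynomial ring mapping onto it, and so assume that it
has no $\pi$-torsion. Then $I_i(A)=\bigcap_{j<i}\ker w_j$, and on this ideal $w_i=\pi^ia_i$,
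which makes the assertions evident.

The ghost map $w=(w_0,\dots,w_n)\colon W(A)\to A^{n+1}$ thus has these properties.
\begin{enumerate}
\item It becomes an isomorphism when $\pi$ is inverted, and is already one if $\pi$ is a
unit in $A$. Indeed, for the evident filtration on $A^{n+1}$, it is multiplication by $\pi^i$
on the $i$-th graded piece.
\item $(\ker w)^{n+1}=0$, since $\ker w$ annihilates each graded piece.
\item It is integral, since the image of $w_i$ contains all $q^i$-th powers.
\end{enumerate}

\begin{proposition}\label{p:points}
Let $k$ be an algebraically closed field over $R$. Put $N_k=\{0\}$ if $\pi=0$ in $k$, and
$N_k=\{0,\dots,n\}$ otherwise. For $U=\Spec A$, the natural map
\[
N_k\times U(k)\longrightarrow W(U)(k),\qquad (i,u)\mapsto u\circ w_i
\]
is a bijection.
\end{proposition}

\begin{proof}
If $\pi\neq0$ in $k$, this is \ref{ss:filt}(a). Suppose $\pi=0$ in $k$. The map is injective
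because $w_0$ is surjective. By \ref{ss:filt}(b)--(c), any map $W(A)\to k$ extends to
$A^{n+1}$, and so equals $u\circ w_i$ for some $i$ and some $u\colon A\to k$. But
$u\circ w_i=u^{q^i}\circ w_0$, and $u^{q^i}$ is again an $R$-algebra map because $R/\pi R$
has $q$ elements.
\end{proof}

In particular, the maps $w_i\colon U\to W(U)$ are jointly surjective, and every point of
$W(U)$ at which $\pi$ vanishes lies in $w_0(U)$.

\section{$W_n$ and \'etale maps}\label{s:etale}

This section proves theorem B. The notation is that of~\ref{ss:red}.

\begin{lemma}\label{l:compare}
Let $B$ be an $A$-algebra, $C$ a flat $W(A)$-algebra, $\varphi\colon C\to W(B)$ a
$W(A)$-algebra map, and $c$ an element of $C$. Suppose that each of the maps
\[
\varphi_i\colon C\otimes_{W(A),w_i}A\longrightarrow B,\qquad
y\otimes a\mapsto w_i(\varphi(y))\,a\qquad(0\leq i\leq n)
\]
becomes an isomorphism when $c$ is inverted. Then so does $\varphi$.
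\end{lemma}

\begin{proof}
The $C$-linear map $\varphi$ sends $I_i(A)C$ into $I_i(B)$. By flatness and~(\ref{eq:gr}),
the induced maps on graded pieces are the $\varphi_i$. The filtrations are finite and
localization is exact.
\end{proof}

For example, let $g\in A$, and take $C=W(A)$, $B=A[1/g]$ and $c=[g]$. Since
$w_i([g])=g^{q^i}$ and $[g]$ is a unit in $W(B)$, we get
\begin{equation}\label{eq:loc}
W(A)\bigl[1/[g]\bigr]=W(A[1/g]).
\end{equation}

\subsection{}\label{ss:F} \emph{The Teichm\"uller lift of a polynomial.}
Let $f\in A[t]$ be monic of degree $d\geq1$, and put $B=A[x]/(f(x))$. We construct a monic
polynomial $F\in W(A)[t]$ with the following properties, where $F_i\in A[t]$ denotes its
image under $w_i$:
\begin{enumerate}
\item $F_0=f$, and $F([x])=0$ in $W(B)$;
\item if a map from $A$ to a field takes $f$ to $\prod_j(t-\alpha_j)$, then it takes $F_i$ to
$\prod_j(t-\alpha_j^{q^i})$.
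\end{enumerate}
By functoriality it suffices to treat the universal case, where $A$ is the ring of symmetric
polynomials in $P=R[x_1,\dots,x_d]$ and $f=\prod_j(t-x_j)$. Put
\[
F=\prod_{j=1}^d\bigl(t-[x_j]\bigr)\in W(P)[t].
\]
Its coefficients are fixed by the symmetric group, which acts on $W(P)=P^{n+1}$ component by
component. So they lie in $W(A)$. We have $F_i=\prod_j(t-x_j^{q^i})$, which gives (b) and
$F_0=f$. Finally, the $A$-algebra map $B\to P$ sending $x$ to $x_1$ is injective. For if a
polynomial over $A$ of degree less than $d$ vanishes at $x_1$, then it vanishes at every
$x_j$, and the Vandermonde determinant is not a zero divisor in $P$. Hence $W(B)\to W(P)$ is
injective, and $F([x])=0$ follows from $F([x_1])=0$.

For instance, for the $2$-typical Witt vectors with $n=1$, the polynomial $f=t^2-at+b$ gives
$F=t^2-(a,-b)\,t+(b,0)$.

\begin{proposition}\label{p:standard}
In the setting of~\ref{ss:F}, the substitution $t\mapsto[x]$ defines an isomorphism of
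$W(A)$-algebras
\[
\bigl(W(A)[t]/(F)\bigr)[1/F']\longrightarrow W(B)\bigl[1/F'([x])\bigr].
\]
In particular, the right side is \'etale over $W(A)$.
\end{proposition}

\begin{proof}
Apply~\ref{l:compare} to $C=W(A)[t]/(F)$, which is free over $W(A)$, and $c=F'$. We have to
show that each map
\begin{equation}\label{eq:graded}
\bigl(A[t]/(F_i)\bigr)[1/F_i']\longrightarrow B\bigl[1/F_i'(x^{q^i})\bigr],
\qquad t\mapsto x^{q^i}
\end{equation}
is an isomorphism. Fix a geometric point of $\Spec A$, and let $\alpha_1,\dots,\alpha_d$ be
the roots of $f$ there, listed with multiplicity. Over it, the points of the left side are
the simple roots of $F_i$, and the points of the right side are the roots $\alpha$ of $f$
such that $\alpha^{q^i}$ is a simple root of $F_i$. By~\ref{ss:F}(b), a simple root of $F_i$
equals $\alpha_j^{q^i}$ for exactly one index $j$, and $\alpha_j$ is then a simple root of
$f$.

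It follows that (\ref{eq:graded}) is bijective on geometric points, and also that $f'(x)$ is
invertible in the right side. So both sides are \'etale over $A$. The map between them is
therefore \'etale, and (E1) shows that it is an isomorphism.
\end{proof}

\subsection{} \emph{Proof of theorem B.}
Let $V\to U=\Spec A$ be an \'etale map of affine schemes. Where $\pi$ is invertible,
$W(V)\to W(U)$ is \'etale by~\ref{ss:filt}(a). By~\ref{p:points}, any other point of $W(V)$
is $w_0(v)$ for some $v\in V$. To prove \'etaleness near it, (E2) and~(\ref{eq:loc}) allow us
to replace $V$ by $\Spec A[x]/(f)$, where $f$ is monic and $f'(x)$ does not vanish at $v$.
Since $w_0(F'([x]))=f'(x)$, the function $F'([x])$ does not vanish at $w_0(v)$. Now
apply~\ref{p:standard}.

By~\ref{p:points}, the functor $W$ preserves jointly surjective families, and hence \'etale
covering families. Lastly,
\[
W(U'\times_UV)\longrightarrow W(U')\times_{W(U)}W(V)
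\]
is a map of \'etale $W(U')$-schemes. It is bijective on geometric points because the functor
$N_k\times-$ preserves fiber products of sets. So it is an isomorphism by (E1).
\qed

\medskip

Note that $W$ also preserves open immersions of affine schemes, by theorem B, \ref{p:points}
and (E1).

\section{$W_{n*}$ and representability}\label{s:jet}

Here we prove the half of theorem A that concerns jet spaces, still in the setting
of~\ref{ss:red}.

\begin{theorem}\label{t:jet}
The functor $W_*$ preserves schemes and preserves algebraic spaces.
\end{theorem}

Schemes are treated in~\ref{ss:jetsch} and algebraic spaces in~\ref{ss:jetsp}.

\subsection{}\label{ss:jetsch} \emph{Proof of~\ref{t:jet} for schemes.}
Suppose first that $X=\Spec R[x_\lambda]/(f_\mu)$, with any number of generators and
relations. An $A$-valued point of $W_*(X)$ is a family of elements of $W(A)=A^{n+1}$
satisfying the equations $f_\mu=0$. These are polynomial conditions on the components, so
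$W_*(X)$ is affine.

Now let $X$ be any scheme, and let $U\subseteq X$ be an affine open. Then $W_*(U)$ is an open
subfunctor of $W_*(X)$. Indeed, let $a\colon W(T)\to X$ be a map with $T$ affine. Because the
ghost components are jointly surjective, the restriction of $a$ to $W(T')$, for an affine
$T$-scheme $T'$, lands in $U$ exactly when $T'$ maps into the open set
$\bigcap_i(a\circ w_i)^{-1}(U)$ of $T$.

The locus where $\pi$ is invertible is another open subfunctor of $W_*(X)$.
By~\ref{ss:filt}(a), it is the scheme $X^{n+1}\times_S\Spec R[1/\pi]$. These open subfunctors
contain all geometric points: if $\pi=0$ in $k$, then $w_i=w_0^{q^i}$ on $W(k)$, so
\begin{equation}\label{eq:nil}
\ker\bigl(w_0\colon W(k)\to k\bigr)=\ker w\quad\text{is nilpotent,}
\end{equation}
and any map from the one-point scheme $\Spec W(k)$ to $X$ lands in some $U$. Thus the sheaf
$W_*(X)$ has an open cover by schemes, and so it is a scheme.
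\qed

\begin{lemma}\label{l:jetetale}
If $V\to U$ is an \'etale surjection of schemes, then so is $W_*(V)\to W_*(U)$.
\end{lemma}

\begin{proof}
On rings, $W$ commutes with filtered colimits, since $W(A)=A^{n+1}$ as a set. For the same
reason $W(A)\to W(A/J)$ is surjective for any ideal $J$. Let $K$ be its kernel. If $J^m=0$,
then $K^m\subseteq\ker w$, and so $K$ is nilpotent. Since
\[
\mathrm{Hom}_{W_*(U)}(\Spec A,W_*(V))=\mathrm{Hom}_U(\Spec W(A),V),
\]
\'etaleness follows from (E3).

Let $k$ be algebraically closed. By~\ref{ss:filt}(a) and~(\ref{eq:nil}), $\Spec W(k)$ is
either a disjoint union of copies of $\Spec k$ or a nilpotent thickening of $\Spec k$. In
both cases, every map from it to $U$ lifts to $V$. This proves surjectivity.
\end{proof}

\subsection{}\label{ss:jetsp} \emph{Proof of~\ref{t:jet} for algebraic spaces.}
Let $U\to X$ be an atlas. We claim that the map from the scheme $W_*(U)$ to $W_*(X)$ is an
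atlas. A map $T\to W_*(X)$, with $T$ affine, corresponds to a map $W(T)\to X$, and it factors
through the unit $T\to W_*(W(T))$. As $W_*$ preserves fiber products, we have
\[
T\times_{W_*(X)}W_*(U)=T\times_{W_*(W(T))}W_*\bigl(W(T)\times_XU\bigr).
\]
Now $W(T)\times_XU\to W(T)$ is an \'etale surjection of schemes. So by~\ref{l:jetetale}, the
right side is a scheme which is \'etale and surjective over $T$.
\qed

\section{$W_n^*$ and representability}\label{s:witt}

It remains to prove the half of theorem A that concerns Witt spaces.

\begin{theorem}\label{t:witt}
The functor $W^*$ preserves schemes and preserves algebraic spaces.
\end{theorem}

The proof is in~\ref{ss:wittproof}.

\subsection{}\label{ss:charts} \emph{Charts.}
Let $X$ be an algebraic space, and put $Y=W^*(X)$. A \emph{chart} is an affine scheme with an
\'etale map to $X$. Charts and $X$-maps form a category which has fiber products and in which
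every map is \'etale. The charts cover $X$, and they cover $U\times_XV$ for any two charts
$U$ and $V$. So $X$ is the colimit of its charts, and $Y$ is the sheaf associated to the
presheaf
\begin{equation}\label{eq:presheaf}
T\longmapsto\colim_{U\text{ a chart}}W(U)(T).
\end{equation}

\begin{proposition}\label{p:overlap}
Let $U$ and $V$ be charts, and put
\[
\Gamma=U\times_XV,\qquad Q=W(U)\times_YW(V).
\]
Then $Q$ is a scheme, and the natural maps $W(Z)\to Q$, where $Z$ runs over the affine open
subschemes of $\Gamma$, form an open cover of it.
\end{proposition}

\begin{proof}
\emph{The $W(Z)$ cover the sheaf $Q$.} Let $T$ be affine. Call two elements
$a_1\in W(U_1)(T)$ and $a_2\in W(U_2)(T)$ related if there are maps of charts
$U_1\leftarrow U_{12}\to U_2$ and an element of $W(U_{12})(T)$ mapping to both. This relation
is reflexive and symmetric. It is transitive because theorem B gives
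\[
W(U_{12}\times_{U_2}U_{23})=W(U_{12})\times_{W(U_2)}W(U_{23}).
\]
Two elements are therefore related exactly when they have the same image
in~(\ref{eq:presheaf}). Hence any section of $Q$ lifts, \'etale locally, to $W(Z_1)$ for some
chart $Z_1$ with an $X$-map to $\Gamma$. Cover $Z_1$ by affine opens, each of which maps into
some $Z$. Since $W$ preserves covering families, the section lifts locally to the $W(Z)$.

\emph{They overlap in open subschemes.} The scheme $\Gamma$ is separated, as it has a
monomorphism to the affine scheme $U\times_SV$. So if $Z$ and $Z'$ are affine opens of
$\Gamma$, then $Z\cap Z'$ is affine. Since $Q$ is a subsheaf of $W(U)\times_SW(V)$, the
overlap
\[
D=W(Z)\times_QW(Z')=W(Z)\times_{W(U)\times_SW(V)}W(Z')
\]
is an affine scheme. The map $Z\cap Z'\to Z\times_VZ'$ is a monomorphism of \'etale
$V$-schemes, hence an open immersion. So we have inclusions of subfunctors
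\[
W(Z\cap Z')\ \subseteq\ D\ \subseteq\ W(Z)\times_{W(V)}W(Z')=W(Z\times_VZ')
\]
whose composite is an open immersion. On the other hand, \ref{p:points} gives
\[
D(k)=N_k\times\bigl(Z(k)\times_{U(k)\times V(k)}Z'(k)\bigr)
=N_k\times(Z\cap Z')(k)=W(Z\cap Z')(k)
\]
for every algebraically closed $k$. Thus the map from the scheme $D$ to $W(Z\times_VZ')$ has
its image in the open subscheme $W(Z\cap Z')$, and so factors through it. Therefore
$D=W(Z\cap Z')$, which is open in both $W(Z)$ and $W(Z')$.

Together, the two steps say that $Q$ is the scheme obtained by gluing the $W(Z)$ along the
open subschemes $W(Z\cap Z')$.
\end{proof}

\subsection{}\label{ss:wittproof} \emph{Proof of~\ref{t:witt}.}
In~\ref{p:overlap}, each $W(Z)$ is \'etale over $W(U)$ and over $W(V)$ by theorem B, and
hence so is $Q$. The map $\coprod_UW(U)\to Y$ is an epimorphism, and the equivalence relation
it defines is the disjoint union of the schemes $Q$ over all pairs $(U,V)$. So $Y$ is the
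quotient of a scheme by an \'etale equivalence relation, that is, an algebraic space.

Suppose now that $X$ is a scheme, and let $U$ and $V$ run only over its affine opens. The
$W(U)$ still cover $Y$, because $W^*$ preserves coproducts and epimorphisms.
By~\ref{p:overlap} and~\ref{p:points}, we have $Q(k)=N_k\times(U\cap V)(k)$. The \'etale maps
$Q\to W(U)$ and $Q\to W(V)$ are thus injective on geometric points, and by (E1) they are open
immersions. Hence $Y$ is the scheme obtained by gluing the $W(U)$ along these open
subschemes.
\qed

\medskip

By~\ref{ss:red}, theorems~\ref{t:jet} and~\ref{t:witt} prove theorem A for all $S$, $E$
and $n$.

\end{document}
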